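\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Norm}{|\mkern-2mu|\mkern-2mu|}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[An explicit norm of thickness 2]
{An explicit norm of thickness 2 on a Banach space containing $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Banach space has an equivalent norm of thickness $2$ exactly when it
contains a copy of $\ell_1$. We prove this known theorem by writing down
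such a norm and checking its properties with the triangle inequality. The
proof needs no duality, minimality argument or extension theorem, and it is
the same for real and complex, separable and non-separable spaces. We also
derive directly the descriptions of separable spaces of thickness $2$ by
$\ell_1$-types and by the almost Daugavet property.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a real or complex Banach space with unit ball $B_X$ and
unit sphere $S_X$. Its \emph{thickness} $T(X)$, which goes back to Whitley
\cite{Whitley}, is the infimum of the radii $r$ such that finitely many balls
of radius $r$ centred on $S_X$ cover $S_X$. The largest possible value is $2$.
Following Kadets, Shepelska and Werner \cite{KSW}, we call $(e_n)\subset B_X$
a \emph{canonical $\ell_1$-type sequence} if
$$
\lim_{n\to\infty}\|x+e_n\|=\|x\|+1\qquad\text{for all }x\in X.
$$
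The existence of such a sequence forces $T(X)=2$, because $\|e_n\|\to1$ and
the distance from $e_n/\|e_n\|$ to any fixed point of $S_X$ tends to $2$.

This note contains simpler proofs of the two main results of \cite{KSW}. The
first is their renorming theorem, which we state in the strong form of
\cite[Theorems~1.2 and~4.3]{KSW}.

\begin{theorem}\label{thm-renorm}
A Banach space $X$ has an equivalent norm of thickness $2$ if and only if it
has a subspace isomorphic to $\ell_1$. More precisely, any sequence
$(e_n)\subset X$ equivalent to the unit vector basis of $\ell_1$ becomes, in a
suitable equivalent norm on $X$, both an isometric $\ell_1$-basis and a
canonical $\ell_1$-type sequence.
\end{theorem}

Here an \emph{isometric $\ell_1$-basis} is a sequence with
$\|\sum a_ne_n\|=\sum|a_n|$ for all finite sums. In the second result, which
is \cite[Theorem~1.1]{KSW}, a subspace $Y\subset X^*$ is called
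\emph{norming} if $\|x\|=\sup_{f\in S_Y}|f(x)|$ for all $x\in X$.

\begin{theorem}\label{thm-char}
If $X$ is separable, then the following are equivalent.
\begin{itemize}
\item[(a)] $X$ has thickness $2$.
\item[(b)] $X$ contains a canonical $\ell_1$-type sequence.
\item[(c)] $X$ has the almost Daugavet property: for some norming subspace
$Y\subset X^*$ one has $\|\Id+g\otimes x\|=1+\|g\|\,\|x\|$ whenever $g\in Y$
and $x\in X$.
\end{itemize}
\end{theorem}

The norms of thickness $2$ are the octahedral norms
\cite[Corollary~2.4]{HL}, and in that language the first assertion of
Theorem~\ref{thm-renorm} is due to Godefroy \cite[Theorem~II.4]{God}. The
necessity of $\ell_1$ is the easy half; see also \cite{BCP}. For the
sufficiency one needs a continuous seminorm on $X$ that extends the
$\ell_1$-norm of $\lin\{e_n\}$ and for which $(e_n)$ is a canonical
$\ell_1$-type sequence. Earlier proofs obtain it from an existence principle.
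Godefroy works with a minimal weak$^*$ compact subset of the dual ball; see
\cite{AMR-L} for the proof that his norm has a canonical $\ell_1$-type
sequence. In \cite{KSW} a minimal seminorm is supplied by Zorn's lemma and
then analysed by ultrafilter limits and symmetrisation. The shortest proof
known to us is W.\,B.~Johnson's, recorded for real scalars at the end of
\cite{KSW}. It rests on the $1$-injectivity of $L_\infty[0,1]$ and on the fact
that the Rademacher functions form a canonical $\ell_1$-type sequence there.
Avil\'es, Mart\'{\i}nez-Cervantes and Rueda Zoca \cite{AMR} run this argument
with an injective $C(K)$-space in place of $L_\infty[0,1]$.

We shall see that no existence principle is needed. If $(e_n)$ is an isometric
$\ell_1$-basis, one can take
\begin{equation}\label{eq-p}
p(x)=\sup_{u}\ \inf_{v\succeq u}\ \bigl(\|x+v\|-\|v\|\bigr),
\end{equation}
where $u$ and $v$ are finite linear combinations of the $e_n$, and
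$v\succeq u$ means that $v$ has the same signs as $u$ on the support of $u$.
This formula, which appears to be new, and its verification in Section~2 are
the point of the paper. It has two antecedents. Increments of the form
$\|x+re_n\|-r$ are used in \cite[Lemma~4.1]{KSW}, and the freedom to prescribe
new signs after finitely many have been fixed also underlies the proofs of
Godefroy and Johnson. As in \cite{KSW}, we first make the copy of $\ell_1$
isometric and at the end add the quotient seminorm.

Section~3 completes the proof of Theorem~\ref{thm-renorm}.
Theorem~\ref{thm-char}, which is not used for this, is proved in Section~4. No
result from the literature is needed for the first theorem, and only the
Hahn--Banach and Banach--Alaoglu theorems are needed for the second.

We write $\T$ for the set of scalars of modulus one. The following standard
observation is the form in which the hypothesis $T(X)=2$ will be applied.

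\begin{lemma}\label{lem-compact}
Suppose that $T(X)=2$. Given a compact set $K\subset X$ and $\eps>0$, there is
$e\in S_X$ with $\|x+e\|>\|x\|+1-\eps$ for all $x\in K$.
\end{lemma}

\begin{proof}
The functions $x\mapsto\|x+e\|-\|x\|$ are $2$-Lipschitz and the case $x=0$ is
trivial, so we may assume that $K$ is finite and $0\notin K$. Let $R\ge1$
bound the norms of its elements, and put $\hat x=x/\|x\|$. Since $T(X)=2$,
some $e\in S_X$ satisfies $\|\hat x+e\|>2-\eps/R$ for all $x\in K$. Then
\[
\|x+e\|\ge R\|\hat x+e\|-(R-\|x\|)-(R-1)>\|x\|+1-\eps. \qedhere
\]
\end{proof}

\section{A seminorm associated with an isometric $\ell_1$-basis}

In this section $(e_n)\subset X$ is an isometric $\ell_1$-basis and
$E=\lin\{e_n\}$ is its linear span, without closure. For $u=\sum u_ne_n\in E$
let $\supp u$ be the finite set $\{n: u_n\neq0\}$.

\begin{definition}
For $u,v\in E$ we write $v\succeq u$ if $v_n/u_n$ is a strictly positive real
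number for every $n\in\supp u$.
\end{definition}

This relation is reflexive and transitive, and it is preserved when both
vectors are multiplied by the same non-zero scalar. If $v\succeq u$, there is
no cancellation in the sum $u+v$, so
\begin{equation}\label{eq-order}
v\succeq u\quad\Longrightarrow\quad
u+v\succeq v\ \text{ and }\ \|u+v\|=\|u\|+\|v\|.
\end{equation}

\begin{prop}\label{prop-p}
Define $p$ by \eqref{eq-p}, with $u,v\in E$. Then:
\begin{itemize}
\item[(a)] $p$ is a seminorm on $X$, and $p(x)\le\|x\|$ for all $x\in X$;
\item[(b)] $p(y)=\|y\|$ for all $y\in E$;
\item[(c)] for every $x\in X$ and $\eps>0$ there is a finite set $F\subset\N$
such that $p(x+y)\ge p(x)+\|y\|-\eps$ for all $y\in E$ supported outside $F$.
\end{itemize}
\end{prop}

\begin{proof}
Put $d(x,v)=\|x+v\|-\|v\|$, so that $p(x)=\sup_u\inf_{v\succeq u}d(x,v)$.

(a) From $|d(x,v)|\le\|x\|$ we get $|p(x)|\le\|x\|$, and from
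$d(\lambda x,\lambda v)=|\lambda|\,d(x,v)$ we get
$p(\lambda x)=|\lambda|\,p(x)$. Now let $x,x'\in X$, $u\in E$ and $\eps>0$.
Using the definition of $p$ twice, choose first $v\succeq u$ and then
$w\succeq v$ such that
$$
d(x,v)<p(x)+\eps,\qquad d(x',w)<p(x')+\eps .
$$
By \eqref{eq-order}, $v+w\succeq w\succeq u$ and $\|v+w\|=\|v\|+\|w\|$.
Therefore
$$
d(x+x',v+w)\le d(x,v)+d(x',w)<p(x)+p(x')+2\eps .
$$
As $u$ and $\eps$ were arbitrary, $p(x+x')\le p(x)+p(x')$. In particular
$2p(x)=p(x)+p(-x)\ge0$.

(b) By \eqref{eq-order}, $d(y,v)=\|y\|$ for every $v\succeq y$. So the choice
$u=y$ gives $p(y)\ge\|y\|$.

(c) Pick $u$ such that $d(x,v)\ge p(x)-\eps$ for all $v\succeq u$, and let
$F=\supp u$. Let $y\in E$ be supported outside $F$. Every $v\succeq u+y$ then
satisfies both $v\succeq u$ and $v\succeq y$. By \eqref{eq-order},
$y+v\succeq v\succeq u$ and $\|y+v\|=\|y\|+\|v\|$, whence
$$
d(x+y,v)=d(x,y+v)+\|y\|\ge p(x)-\eps+\|y\|.
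$$
Take the infimum over $v\succeq u+y$.
\end{proof}

\section{Proof of Theorem \ref{thm-renorm}}

We begin with the construction of the norm.

\begin{proof}[Proof of sufficiency and of the second assertion]
Let $E=\lin\{e_n\}$, put $\|\sum a_ne_n\|_1=\sum|a_n|$, and suppose that
$c\|y\|_1\le\|y\|\le C\|y\|_1$ on $E$, where $0<c\le C$. The norm
$$
x\mapsto\inf_{y\in E}\bigl(c^{-1}\|x-y\|+\|y\|_1\bigr)
$$
lies between $C^{-1}\|x\|$ and $c^{-1}\|x\|$ and agrees with $\|\cdot\|_1$ on
$E$. We may thus assume that $(e_n)$ is an isometric $\ell_1$-basis. With $p$
from Proposition~\ref{prop-p}, set
$$
\Norm x\Norm=p(x)+\dist(x,E).
$$
For $x\in X$ and $y\in E$, parts (a) and (b) of the proposition give
$$
\|x\|\le\|x-y\|+p(y)\le2\|x-y\|+p(x).
$$
Hence $\frac12\|x\|\le\Norm x\Norm\le2\|x\|$. The new norm agrees with
$\|\cdot\|_1$ on $E$ by (b). Finally, $p(x+e_n)\to p(x)+1$ by (c) and the
triangle inequality, while $\dist(x+e_n,E)=\dist(x,E)$. So
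$\Norm x+e_n\Norm\to\Norm x\Norm+1$ for every $x\in X$, and the new norm has
thickness $2$.
\end{proof}

\begin{proof}[Proof of necessity]
Containing $\ell_1$ is an isomorphic property, so let $T(X)=2$. Choose
$e_1,e_2,\ldots\in S_X$ recursively by Lemma~\ref{lem-compact}, applied at
step $n$ to $K=\{\sum_{j<n}\theta_je_j:\theta_j\in\T\}$ and $\eps=2^{-n-1}$.
Since $K$ is invariant under multiplication by $\T$, induction yields
$$
\Bigl\|\sum_{j=1}^n\theta_je_j\Bigr\|\ge n-\sum_{j=1}^n2^{-j-1}\ge n-\frac12
\qquad(\theta_1,\dots,\theta_n\in\T).
$$
Given scalars $a_j=\theta_j|a_j|$ with $\max_{j\le n}|a_j|=1$, we conclude
that
$$
\Bigl\|\sum_{j=1}^na_je_j\Bigr\|\ge n-\frac12-\sum_{j=1}^n(1-|a_j|)
=\sum_{j=1}^n|a_j|-\frac12\ge\frac12\sum_{j=1}^n|a_j| .
$$
By homogeneity, $(e_n)$ is equivalent to the unit vector basis of $\ell_1$.
\end{proof}

The construction of the norm makes no use of the countability of the index
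set. Let us apply it to a copy $(e_\gamma)_{\gamma<\kappa}$ of the basis of
$\ell_1(\kappa)$, with $\kappa$ uncountable. By Proposition~\ref{prop-p}(c)
with $\eps=1,\frac12,\frac13,\dots$, each $x\in X$ satisfies
$$
\Norm x+\lambda e_\gamma\Norm=\Norm x\Norm+|\lambda|
\qquad\text{for all scalars }\lambda,
$$
apart from countably many $\gamma$. A single $\gamma$ therefore serves all $x$
in a given subspace of density less than $\kappa$. This recovers the renorming
part of \cite[Theorem~1.3]{AMR} as well.

\section{Proof of Theorem \ref{thm-char}}

The implication (b)$\Rightarrow$(a) was noted in the introduction, and two
propositions will give the rest. The first keeps from \cite{KSW} the idea of
functionals that take independent signs on the $e_n$. We test the Daugavet
equation on the $e_n$ themselves, which removes the need for the
characterisations by slices and by $\ell_1$-sequences in the dual.

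\begin{prop}
If $X$ is separable and $T(X)=2$, then {\rm(b)} and {\rm(c)} hold.
\end{prop}

\begin{proof}
Fix a sequence $(x_k)$ in $S_X$ all of whose tails are dense. Also fix a
sequence of points $(\theta_{k,n})_{k\in\N}$, $n=1,2,\dots$, in the compact
metrisable space $\T^{\N}$, again with all tails dense. We choose $e_n\in S_X$
recursively and write
$$
s_{k,n}=x_k+\sum_{j=k+1}^n\theta_{k,j}e_j\qquad(n\ge k).
$$
At step $n$ we apply Lemma~\ref{lem-compact} with $\eps=2^{-n}$ and
$$
K=\{rx_k: k\le n,\ 0\le r\le n\}\cup
\{\theta_{k,n}^{-1}s_{k,n-1}: k<n\}.
$$
The first part of $K$ ensures that $\|x+e_n\|\to\|x\|+1$ for a dense set of
$x$, and hence for all $x\in X$. This is (b).

The second part ensures that $\|s_{k,n}\|\ge1+(n-k)-2^{-k}$. Thus a functional
$f\in S_{X^*}$ with $f(s_{k,n})=\|s_{k,n}\|$ satisfies
$$
\bigl(1-\re f(x_k)\bigr)+\sum_{j=k+1}^n\bigl(1-\re(\theta_{k,j}f(e_j))\bigr)
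\le2^{-k}.
$$
All the terms are non-negative. So, for fixed $k$, a weak$^*$ cluster point
$f_k\in B_{X^*}$ of these functionals as $n\to\infty$ satisfies the inequality
for every $n$. Since $|f_k(e_n)|\le1$, it follows that
\begin{equation}\label{eq-fk}
\re f_k(x_k)\ge1-2^{-k},\qquad\lim_{n\to\infty}\theta_{k,n}f_k(e_n)=1 .
\end{equation}
By the first relation and the choice of $(x_k)$, the space $Y=\lin\{f_k\}$ is
norming.

Let $g=\sum_{k\le m}a_kf_k\in Y$, where $a_k=\omega_k|a_k|$ and
$\omega_k\in\T$. Along some subsequence of the indices $n$ we have
$\theta_{k,n}\to\omega_k$ for all $k\le m$. Along it, \eqref{eq-fk} gives
$g(e_n)\to a:=\sum_{k\le m}|a_k|$, and clearly $a\ge\|g\|$. For $x\in X$ we
now obtain from (b), taking limits along this subsequence,
$$
\|\Id+g\otimes x\|\ge\lim\|e_n+g(e_n)x\|=1+a\|x\|\ge1+\|g\|\,\|x\|.
$$
The opposite inequality is trivial, so (c) holds. By continuity it also holds
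for the norm closure of $Y$.
\end{proof}

The remaining implication does not require separability. Its proof is the
usual iteration from the theory of the Daugavet property
(cf.\ \cite[Section~2]{KSSW}), written in terms of functionals.

\begin{prop}
Condition {\rm(c)} implies $T(X)=2$.
\end{prop}

\begin{proof}
Let $0<\delta<\frac12$. We claim that for $x\in S_X$ and $g\in Y$ with
$\|g\|\ge1$ there is $f\in S_Y$ such that
$$
f(x)>1-\delta,\qquad\|g+f\|>\|g\|+1-2\delta .
$$
Indeed, $f\circ(\Id+g\otimes x)=f+f(x)g$ and $Y$ is norming, so (c) provides
$f\in S_Y$ with $\|f+f(x)g\|>1+\|g\|-\delta$. After multiplying $f$ by an
element of $\T$ we have $t:=f(x)\in[0,1]$. The triangle inequality then gives
$(1-t)\|g\|<\delta$, and both assertions follow.

Now let $x_1,\dots,x_m\in S_X$ and pick any $f_0\in S_Y$. For $k=1,\dots,m$
apply the claim to $x_k$ and $g=f_0+\dots+f_{k-1}$, whose norm remains at
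least $1$. We get $f_k\in S_Y$ with $f_k(x_k)>1-\delta$ and
$\|f_0+\dots+f_m\|>m+1-2m\delta$. Choose $e\in S_X$ with
$\re\sum_{k=0}^mf_k(e)>m+1-2m\delta$. Then $\re f_k(e)>1-2m\delta$ for each
$k$, and so
$$
\|x_k-(-e)\|\ge\re f_k(x_k+e)>2-(2m+1)\delta\qquad(k=1,\dots,m).
$$
As $\delta$ is arbitrarily small, balls of a radius less than $2$ centred at
$x_1,\dots,x_m$ cannot cover $S_X$.
\end{proof}

\end{document}
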